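\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Or}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf SIMP Abundances In and Beyond Kinetic Equilibrium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive the relic abundance for $3\rightarrow 2$ annihilation with error bounds and no adjustable constant. In kinetic equilibrium, we solve the freeze-out region exactly and obtain the abundance up to a relative error of order $(\ln x_f/x_f)^3$, where $x_f=m/T_f$. For s-wave annihilation and elastic scattering of any strength, we show that one minimum principle gives the abundance in the SIMP, ELDER and cannibal regimes and between them, with a uniform error of order $T_{\rm DM}/m$. We also find the sharp form of the kinetic equilibrium condition at large $x_f$.
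\end{abstract}

\section{Introduction}

Strongly Interacting Massive Particles (SIMPs) are candidates for sub-GeV dark matter whose number is reduced by $3\rightarrow2$ processes \cite{SIMP,WZW}. The heat from these processes must be passed to the Standard Model (SM) plasma by elastic scattering. When this transfer fails early, the dark sector enters a cannibal phase \cite{cannibal}, and dark matter becomes an Elastically Decoupling Relic (ELDER) \cite{elder,elder2}. The lectures by Lee \cite{Lee} arrive at two results on this mechanism: a formula for the abundance, based on a sudden freeze-out with an undetermined constant of order one, and the estimate $\gamma=(m/T)^2H$ for the momentum relaxation rate needed for kinetic equilibrium.

For $2\rightarrow2$ annihilation, the sudden approximation has been superseded by matched asymptotic expansions \cite{BS,MPU}. The analysis of Ref.~\cite{MPU} converts a Riccati equation into a linear one, which is not possible for the cubic collision term. The analytic SIMP solutions known to us still rely on an order-one freeze-out criterion \cite{Bernal,BGV,pFIMP}. Beyond kinetic equilibrium, there are analytic estimates within separate regimes \cite{elder,elder2,kinder}, while the transition between the regimes has been traced numerically. How much scattering is enough remains a practical question for model building \cite{Chu}.

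In this article, we first give the coupled Boltzmann equations and a comparison principle for them. Next, we determine the abundance in kinetic equilibrium, eqs.~(\ref{xf}) and (\ref{res1}), two orders in $1/x_f$ beyond the sudden approximation. We then prove our main result, eqs.~(\ref{Ymin}) and (\ref{res2}), which holds uniformly in the strength of elastic scattering. Finally, we obtain the dependence of the abundance on $\gamma$ and locate the boundary between SIMP and ELDER, eqs.~(\ref{Rc}) and (\ref{res3}).

\section{Boltzmann equations}

We specify the system and collect the tools for bounding its solutions. The equations are the usual ones for the density and temperature of dark matter \cite{elder,GHK}.

\subsection{Density and temperature}

The assumptions are: \\
1. The Universe is dominated by SM radiation, with constant $g_*$ and $g_{*s}$. \\
2. Dark matter is a non-relativistic Maxwell-Boltzmann gas with mass $m$ and temperature $T_{\rm DM}=m\Theta$. \\
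3. Its number changes only by $3\leftrightarrow2$ processes, with $\langle\sigma v^2\rangle=\sigma_0\Theta^n$ and $n\geq0$. \\
4. Elastic scattering removes energy at the rate $3\gamma(T)(T_{\rm DM}-T)$ per particle. \\
5. There is full equilibrium with the SM at a fixed value $x_i\geq6$ of $x=m/T$.

For $Y=n_{\rm DM}/s$ and the comoving energy $U=Y(1+\frac32\Theta)$, we have
\begin{align}
Y'&=-\lambda Y^2\big(Y-Y_{\rm eq}(x,\Theta)\big), \label{BY}\\
U'&=-Y\Big[\frac{3\Theta}{x}+\beta\Big(\Theta-\frac1x\Big)\Big], \label{BU}
\end{align}
where the prime is $d/dx$ and
\be
\lambda=\kappa x^{-5}\Theta^n,\qquad Y_{\rm eq}=Ax^3\Theta^{3/2}e^{-1/\Theta},\qquad \beta=\frac{3\gamma}{xH}.
\ee
Here, $\kappa=\sigma_0s^2/H$ at $T=m$, and $A=0.145\,g/g_{*s}$. The relic density is $\Omega_{\rm DM}h^2=2.75\times10^8\,(m/{\rm GeV})\,Y_\infty$. We write $W=Y^{-2}$, and likewise for other abundances, so that
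\be
W'=2\lambda\Big(1-\frac{Y_{\rm eq}}{Y}\Big)\leq2\lambda. \label{BW}
\ee
We also define $\tau(x)=\int_x^\infty\lambda\,dx$. Since $W+2\tau$ is positive and non-increasing, $W_\infty$ exists.

\subsection{Comparison principle}

We use the Kamke-M\"uller theorem \cite{Walter} in the following form. Suppose that a locally Lipschitz system on a convex domain has each right-hand side non-decreasing in the other variable. Then, continuous, piecewise $C^1$ functions that start above a solution and satisfy the equations with ``$\geq$'' remain above it in both components. The same is true with the inequalities reversed.

We regard $\lambda$, evaluated on the actual solution, as a given function of $x$. Substituting $\Theta=\frac23(U/Y-1)$ on the domain $U>Y>0$, we see that the right-hand side of eq.~(\ref{BY}) increases with $U$. That of eq.~(\ref{BU}) equals $-\frac23(\beta+3/x)(U-Y)+\beta Y/x$, which increases with $Y$. Thus, the theorem applies to $(Y,U)$.

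\subsection{Tracking solutions}

We will meet several times the Abel equation for a given decreasing function $E(x)$,
\be
y'=-\lambda y^2(y-E),\qquad{\rm or}\qquad w'=\lambda\Big(\frac1w-E\Big),\quad w=\frac1y, \label{Abel}
\ee
with $y=E$ initially. Defining $r=-E'/E$ and $\rho=r/(\lambda E^2)$, we find for $\chi=y/E$
\be
\frac{\chi'}{\chi}=r\Big[1-\frac{\chi(\chi-1)}{\rho}\Big]. \label{chi}
\ee
If $\rho$ is non-decreasing, $\chi(\chi-1)$ cannot overtake it, because $\chi'<0$ whenever $\chi(\chi-1)>\rho$. In this case, we get
\be
\chi'\geq0,\qquad 1\leq\chi\leq1+\rho. \label{track}
\ee

\section{SIMP abundances in kinetic equilibrium}

In this section, we replace eq.~(\ref{BU}) by $\Theta=1/x$, as in Ref.~\cite{Lee}, and take $\kappa$ large. Then, $Y$ obeys eq.~(\ref{Abel}) with $\lambda=\kappa x^{-n-5}$ and $E=Ax^{3/2}e^{-x}$, for which $\rho$ is increasing. The Abel form was noted in Ref.~\cite{BGV}. The idea of isolating the freeze-out region comes from Refs.~\cite{BS,MPU}, and the variable $G$ below was used for $2\rightarrow2$ annihilation in Ref.~\cite{MPU}.

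\subsection{Exact solution at freeze-out}

We introduce
\be
G=\int_x^\infty\lambda E\,dx=\kappa A\,\Gamma\big(-n-\tfrac52,x\big),\qquad \Sigma=\frac GE,\qquad \varepsilon=\frac{d\ln\Sigma}{d\ln G}=1-\frac{r\Sigma}{\lambda}.
\ee
From $r=1-\frac{3}{2x}$ and $\Sigma/\lambda=\int_0^\infty(1+q/x)^{-n-7/2}e^{-q}dq$, we have $\varepsilon>0$, $\varepsilon=(n+5)/x+\Or(x^{-2})$ and $\varepsilon'=\Or(x^{-2})$.

Let $x_0$ be the point where $GE=1$, and set $t=\ln[G(x_0)/G]$ and $\omega=w/G(x_0)$. With a dot for $d/dt$, the Boltzmann equation is exactly
\be
\omega\,(\dot\omega+e^{-t})=S(t),\qquad S\equiv\frac{\Sigma}{\Sigma(x_0)}. \label{inner}
\ee
The function $S$ is decreasing. For $|t|\leq t_*\equiv4\ln x_0$, it is $S=1-\varepsilon_0t+\Or(\varepsilon_0^2t_*^2)$, with $\varepsilon_0=\varepsilon(x_0)$.

We first take $S=1$. Then, $v=\omega-e^{-t}$ satisfies $\dot v=1/\omega$, and exchanging the roles of $v$ and $t$ gives the linear equation $de^t/dv=ve^t+1$. The solution $\omega_0$ that starts in equilibrium is given by
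\be
e^t=\frac{N(v)}{\varphi(v)},\qquad \omega_0=\frac{j(v)}{N(v)}, \label{exact}
\ee
with
\be
\varphi=\frac{e^{-v^2/2}}{\sqrt{2\pi}},\qquad N=\int_{-\infty}^v\varphi\,dv,\qquad j=\int_{-\infty}^vN\,dv=vN+\varphi.
\ee
Thus, $t=\frac12v^2+\ell+\ln N$ with $\ell=\ln\sqrt{2\pi}$. We note that $\omega_0=dt/dv$ is increasing, because $N/\varphi=\int_0^\infty e^{vq-q^2/2}dq$ is log-convex in $v$.

\subsection{First correction}

The term $\varepsilon_0\omega_1$ induced by $S=1-\varepsilon_0t$ obeys $\omega_0\dot\omega_1=-t-\psi$, where $\psi=\omega_1/\omega_0$. Since $dj/dt=j/\omega_0^2$, we get
\be
\omega_1=-\frac1j\int_{-\infty}^vt\,j\,dv.
\ee
For $t\rightarrow-\infty$, the expansion of the Gaussian tail gives
\be
\omega_0e^{-t}=1+\Or(e^{2t}),\qquad \psi=-t+\Or(|t|e^{2t}). \label{early}
\ee
For $t\rightarrow+\infty$, we use $j(v)=\max(v,0)+j(-|v|)$. Up to terms of order $e^{-t}$ times a power of $t$, this leads to
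\be
\omega_0^2=2(t-\ell),\qquad \omega_0\omega_1=-\frac12(t^2-\ell^2)-t_1, \label{late}
\ee
where
\be
t_1=\int_{-\infty}^\infty\Big(\frac{v^2}2+\ell\Big)j(-|v|)\,dv+\int_{-\infty}^\infty j\ln N\,dv.
\ee
The first integral is $\frac18+\frac\ell2$. We integrate the second by parts with $\int j\,dv=\frac12[(v^2+1)N+v\varphi]$, obtaining $-1-\frac12\int v\varphi^2N^{-1}dv$. As a result,
\be
b\equiv\ell-2t_1=\frac74+\int_{-\infty}^\infty\frac{v\varphi^2}{N}\,dv=1.154\ldots
\ee
Eqs.~(\ref{early}) and (\ref{late}) also show that $\psi=\Or(1+|t|)$ for all $t$.

\subsection{Error bound and relic abundance}

For $\tilde\omega=\omega_0+\varepsilon_0\omega_1$ and $|t|\leq t_*$, direct substitution gives
\begin{align}
\tilde S\equiv\tilde\omega(\dot{\tilde\omega}+e^{-t})&=1-\varepsilon_0t-\varepsilon_0^2\psi(t+\psi)=S+\Or(\varepsilon_0^2t_*^2),\\
\tilde\omega\dot{\tilde\omega}&=(1+\varepsilon_0\psi)\big[\omega_0\dot\omega_0-\varepsilon_0(t+\psi)\big]\geq-\Or(\varepsilon_0t_*).
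\end{align}
For a constant $k$, we have the identity
\be
k\tilde\omega(k\dot{\tilde\omega}+e^{-t})-S=(k-1)(\tilde S+k\tilde\omega\dot{\tilde\omega})+\tilde S-S.
\ee
This has the sign of $k-1$ for $k=1\pm C\varepsilon_0^2t_*^2$ with $C$ large enough. So, these two multiples of $\tilde\omega$ are upper and lower barriers for eq.~(\ref{inner}).

The true solution has $\omega e^{-t}=S/\chi$, with $\rho=(1-\varepsilon)Se^{2t}$. By eqs.~(\ref{track}) and (\ref{early}), it lies between the barriers at $t=-t_*$, and hence also at $t=t_*$. Then, eq.~(\ref{late}) yields
\be
\omega^2(t_*)=2\int_{t_f}^{t_*}S\,dt+\Or(\varepsilon_0^2t_*^3),\qquad t_f=\ell+\varepsilon_0t_1.
\ee
For $t>t_*$, we have $d\omega^2/dt=2S-2\omega e^{-t}\leq2$, so the last term contributes only $\Or(\sqrt{t_*}\,e^{-t_*})$ in total. Using $\Sigma\,dt=\lambda\,dx$, we obtain
\be
W_\infty=2\tau\big|_{t=t_f}+\Sigma(x_0)\,\Or(\varepsilon_0^2t_*^3),
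\ee
where $\tau/\Sigma(x_0)$ is of order $x_0$. Finally, at $t=t_f$ we have $GE=e^{-2t_f}/S=(2\pi)^{-1}e^{b\varepsilon+\Or(\varepsilon^2)}$, and a shift of $t_f$ by $\Or(\varepsilon^2)$ is within the error.

Therefore, when the freeze-out temperature is defined by
\be
2\pi\,G(x_f)E(x_f)=e^{b\,\varepsilon(x_f)}, \label{xf}
\ee
the SIMP abundance in kinetic equilibrium is
\be
Y^{\rm kin}_\infty=\sqrt{\frac{n+4}{2\kappa}}\;x_f^{(n+4)/2}\bigg[1+\Or\Big(\frac{\ln^3x_f}{x_f^3}\Big)\bigg]. \label{res1}
\ee
The prefactor $(2\tau)^{-1/2}$ is that of Ref.~\cite{Lee}, where the uncertainty in $x_f$ leaves an error of order $1/x_f$. In the convention of Ref.~\cite{BGV}, the leading part of eq.~(\ref{xf}) fixes the matching constant by $c(c+1)^2=2\pi$. For instance, for $n=0$ and $x_f=16$, we have $\varepsilon\simeq0.25$, and eq.~(\ref{xf}) amounts to $n_{\rm eq}^2\langle\sigma v^2\rangle\simeq4.1H$. Equating this rate to $H$ would raise the prediction by $9\%$.

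{\bf Note}: There is an exactly solvable check. For $\lambda=x^{-2}$ and $E=1/x$ on $x>0$, the variable $u=w-G$ gives $d\tau/du=-u-\tau^2/2$, so $\tau=2\,\frac{d}{du}\ln{\rm Ai}(-2^{-1/3}u)$. The first zero of ${\rm Ai}'$ then gives $w_\infty=1.2836$. Eq.~(\ref{xf}) gives $\sqrt{2\tau(x_f)}=1.2866$, although $\varepsilon=\frac12$ is twice its value in the SIMP example.

\section{SIMP abundances beyond kinetic equilibrium}

We now keep both eqs.~(\ref{BY}) and (\ref{BU}). We compare the system to a gas that stays in chemical equilibrium forever, which is also the starting point of the ELDER estimates \cite{elder,elder2}.

We take $n=0$, and assume that $\beta\geq0$ is a $C^1$ function with
\be
-5\beta/x\leq\beta'\leq0. \label{beta}
\ee
This allows $\gamma\propto T^k$ for $1\leq k\leq6$, sums of such terms, and $\gamma=0$. A vector contact interaction with relativistic fermions has $k=6$. The size of $\gamma$ is not restricted.

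\subsection{Chemical equilibrium}

Let $Y_c=Y_{\rm eq}(x,\theta)$, where $\theta=1/z$ solves eq.~(\ref{BU}) with $Y=Y_c$ and $z(x_i)=x_i$. For $r=-Y_c'/Y_c=(1+\frac32\theta)z'-3/x$, we find
\be
Bz'=\frac3x\Big(1+\frac52\theta\Big)+D,\qquad r=\frac{3\theta}{Bx}+\frac{1+\frac32\theta}{B}\,D, \label{z}
\ee
with $B=1+3\theta+\frac{15}4\theta^2$ and $D=\beta(\theta-1/x)$. The $3\rightarrow2$ cross section does not enter. At $z=x$, we have $z'<3/x<1$, so $z\leq x$ always. Thus, $D\geq0$, $z'>0$, $r>0$, $\theta\leq\frac16$ and $B<1.61$. Also, $z'\geq3/(Bx)$, so $z\rightarrow\infty$.

Moreover, $z'\leq1$. Indeed, this is true initially, and at a point with $z'=1$ we would have $D\geq1-\frac{15}4\theta^2$ and $D'\leq-\theta D$. Differentiating eq.~(\ref{z}) there gives
\be
Bz''\leq-\theta D+\Big(3+\frac{15}2\theta\Big)\theta^2\leq\theta\Big(-1+3\theta+\frac{45}4\theta^2\Big)<0.
\ee
It follows that $x-z$ is non-decreasing and $r\leq\frac54$.

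From $z'\leq1$ and eq.~(\ref{beta}), we get $D'\geq-(5/x+2\theta z')D$. As $1/B$ and $(1+\frac32\theta)/B$ both increase with $x$, eq.~(\ref{z}) implies
\be
\frac{r'}r+\frac5x+2\theta z'\geq\frac{12\theta}{Bx^2r}. \label{rprime}
\ee
In particular, $x^5z^2r$ is increasing. For $\rho=rW_c/\lambda$, we use $z'\leq r+3/x$ to obtain
\be
\frac{\rho'}\rho\geq r+\Big[\frac23r+\frac{12\theta}{Bx^2r}\Big]-\frac{6\theta}x\geq r+\frac{2\sqrt\theta}x\geq\frac43(\sqrt z)'. \label{rho}
\ee
Here, the bracket is at least $4.45\sqrt\theta/x$ by the inequality of arithmetic and geometric means, and $6\theta\leq2.45\sqrt\theta$. Therefore, $\rho$ increases without bound.

\subsection{Minimum principle}

The gas in chemical equilibrium satisfies eq.~(\ref{BU}) exactly, and eq.~(\ref{BY}) with ``$\leq$'' because $Y_c'<0$. Thus, the comparison principle gives $Y\geq Y_c$. Integrating eq.~(\ref{BW}), we get
\be
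W_\infty\leq W_c(x)+2\tau(x)\qquad\mbox{for every }x\geq x_i. \label{floor}
\ee
This step holds for any $n$ and any $\beta\geq0$. For $n=0$, we define
\be
\frac1{Y_{\rm min}^2}\equiv\min_{x\geq x_i}\bigg[\frac1{Y_c^2(x)}+\frac{\kappa}{2x^4}\bigg]. \label{Ymin}
\ee
The derivative of the bracket is $2\lambda(\rho-1)$, so the minimum is at a unique point $x_m$, with $\rho(x_m)=1$ if $x_m>x_i$. A similar balance of rates was used as an order-of-magnitude freeze-out criterion in Ref.~\cite{elder}. We denote values at $x_m$ by the subscript $m$.

Our main result is that the bound is saturated. There are constants $C$ and $z_0$, depending only on $x_i$, such that
\be
Y_{\rm min}\leq Y_\infty\leq\Big(1+\frac C{z_m}\Big)Y_{\rm min} \label{res2}
\ee
for every $\kappa$ and every $\beta$ satisfying eq.~(\ref{beta}), whenever $z_m\geq z_0$. The rest of this section proves the upper bound.

\subsection{Trial solutions}

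We take $\bar Y=e^\delta Y_c$ and $\bar\Theta=1/(z+h)$, where $\delta$ and $h$ are non-negative and non-decreasing, and $h(x_i)=0$. Since $Y_{\rm eq}(x,\bar\Theta)\leq e^{-h}Y_c$, eq.~(\ref{BY}) holds with ``$\geq$'' if
\be
\bar W'\leq2\lambda\,(1-e^{-\delta-h}). \label{c1}
\ee
Eq.~(\ref{BU}) holds with ``$\geq$'' if
\be
\Big(1+\frac32\bar\Theta\Big)(r-\delta')+\frac32\bar\Theta^2(z'+h')\leq a\bar\Theta-\frac\beta x,\qquad a\equiv\beta+\frac3x.
\ee
This is an equality for $\delta=h=0$. Using $0\leq\theta-\bar\Theta\leq h\theta^2$, we see that it is enough to have
\be
\delta'\geq\theta^2\Big(ah+\frac32h'\Big). \label{c2}
\ee
Thus, eqs.~(\ref{c1}) and (\ref{c2}) imply $Y\leq\bar Y$ and $U\leq\bar U$.

We set $\eta=4/z_m$ and define $x_1$ by $\rho(x_1)=\eta$. By eq.~(\ref{rho}), this point exists for large $z_m$, and $z_1=z(x_1)$ satisfies $\sqrt{z_m}-\sqrt{z_1}\leq\frac34\ln(1/\eta)$. Hence, $z_1/z_m\rightarrow1$ uniformly. There are two cases, according to the value of $T_{\rm DM}/T=x/z$ at $x_1$.

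\subsubsection{Moderate heating}

Suppose $x_1\leq2z_1$. We first show that $r$ is bounded away from zero. While $z$ grows from $z_1/2$ to $z_1$, we have $x\geq z\geq x_1/4$, so the monotonicity of $x^5z^2r$ gives $r\leq4^6r(x_1)$. Integrating $z'\leq r+3/x$ over this range, we get
\be
\frac{z_1}2\leq4^6x_1r(x_1)+3\ln4.
\ee
So, $r(x_1)$ exceeds a positive numerical constant for large $z_1$. The same monotonicity, with $z\leq x$, then gives a numerical constant $r_0>0$ such that $r\geq r_0$ on $[x_1,4x_1]$. By eq.~(\ref{rho}), $x_m-x_1\leq r_0^{-1}\ln(1/\eta)\leq x_1$ for large $z_m$. Therefore, $r\geq r_0$ on $[x_m,2x_m]$.

We choose $h=0$, and let $\bar Y$ solve eq.~(\ref{Abel}) with $E=Y_c$. Then, eq.~(\ref{c1}) is an equality and eq.~(\ref{c2}) follows from eq.~(\ref{track}). For $x\geq x_m$, we have $\bar W\leq W_{c,m}+2\lambda_m(x-x_m)$ with $\lambda_m=r_mW_{c,m}$, so
\be
\frac{Y_c}{\bar Y}\leq\sqrt{1+3(x-x_m)}\;e^{-r_0(x-x_m)},\qquad x_m\leq x\leq2x_m.
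\ee
The ratio does not increase afterwards, by eq.~(\ref{track}). Integrating $\bar W'=2\lambda(1-Y_c/\bar Y)$ from $x_m$, we obtain $\bar W_\infty\geq2\tau_m-\Or(\lambda_m)$. On the other hand, $Y_{\rm min}^{-2}=2\tau_m+\lambda_m/r_m$, and $\lambda_m/\tau_m=4/x_m\leq4/z_m$. This proves eq.~(\ref{res2}) in the first case.

\subsubsection{Strong heating}

Suppose $x_1>2z_1$. Now $Y_c$ may fall slowly, and the inverse process is switched off by a small drop in the dark temperature, which is described by $h$.

From eq.~(\ref{z}), we have $r\geq a(\theta-1/x)/B$. As $z$ and $x-z$ are non-decreasing, we get for $x\geq x_1$ and large $z_m$,
\be
\frac{a\theta^2}r\leq B\Big(\frac1z+\frac1{x-z}\Big)\leq\frac{3.22}{z_1}\leq\eta,\qquad\theta\leq\eta. \label{hot}
\ee

Let $V=W_c$ for $x\leq x_m$, and $V=W_{c,m}+2\int_{x_m}^x\lambda\,dx$ afterwards, so that $V_\infty=Y_{\rm min}^{-2}$. We write
\be
V'=2\lambda\min(\rho,1)=2rfV,
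\ee
where $f=1$ for $x\leq x_m$ and $f=W_c/(\rho V)$ for $x\geq x_m$. By eq.~(\ref{rho}), $\rho/\sqrt{W_c}$ is non-decreasing. Then, $2\lambda\,dx=dW_c/\rho$ leads to
\be
\rho V\geq\sqrt{W_cW_{c,m}}+2\sqrt{W_c}\big(\sqrt{W_c}-\sqrt{W_{c,m}}\big),\qquad x\geq x_m.
\ee
With $Q=\int_{x_m}^xr\,dx$, this reads $1/f\geq2-e^{-Q}$, so $1-f\geq\frac12(1-e^{-Q})$.

We choose $\bar Y=e^dV^{-1/2}$ with $d(x_i)=\eta$, and
\be
h=\begin{cases}0,&x\leq x_1,\\-\ln(1+\eta-\rho),&x_1\leq x\leq x_m,\\\ln(1/\eta),&x\geq x_m,\end{cases}\qquad
d'=\Big[\eta rh+\frac32\eta^2h'-r(1-f)\Big]_+,
\ee
where $[\,\cdot\,]_+$ is the positive part. Since $\delta'=d'+r(1-f)$, eq.~(\ref{c2}) follows from eq.~(\ref{hot}). Furthermore, $\bar W'\leq2\lambda e^{-2d}\min(\rho,1)$ and $\delta\geq d\geq\eta$. So, eq.~(\ref{c1}) follows from
\be
e^{-2d}\min(\rho,1)+e^{-\delta-h}\leq e^{-\eta}(1+\eta)\leq1.
\ee
Finally, using $r\,dx\leq d\rho/\rho$ between $x_1$ and $x_m$, we obtain
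\begin{align}
d_\infty&\leq\eta+\eta\int_0^1\ln\Big(\frac1{1-\rho}\Big)\frac{d\rho}\rho+\frac32\eta^2\ln\frac1\eta+\int_0^\infty\Big[\eta\ln\frac1\eta-\frac{1-e^{-Q}}2\Big]_+dQ\nonumber\\
&=\Big(1+\frac{\pi^2}6\Big)\eta+\Or(\eta^2\ln^2\eta).
\end{align}
As $Y_\infty\leq e^{d_\infty}Y_{\rm min}$, the proof of eq.~(\ref{res2}) is complete.

We have not optimized $C$. For orientation, if $Y_c$ is replaced by the function $E$ of Section 3, eq.~(\ref{res1}) gives $Y_\infty/Y_{\rm min}=1+(1+\ln2\pi)/x_m+\cdots$. Thus, eq.~(\ref{res1}) is the one to use when kinetic equilibrium is well maintained.

{\bf Problem}: For $\gamma=0$, show from eq.~(\ref{z}) that $(z+\frac52)Y_c$ is constant, which is the entropy conservation of a cannibal gas \cite{cannibal}.

\section{Kinetic equilibrium condition}

We discuss how large $\gamma$ has to be, for $\gamma\propto T^6$ and any $n\geq0$. This includes dark pions with the Wess-Zumino-Witten term, which have $n=2$ \cite{WZW}. We write $L$ for the value of $x_f$ in eq.~(\ref{xf}), so $\ln\kappa=2L+\Or(\ln L)$, and define
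\be
R=\frac{\gamma}{(m/T)^2H}\bigg|_{x=L}.
\ee
The estimate of Refs.~\cite{elder,Lee} is $R\sim1$. We take $L\rightarrow\infty$ with $R$ fixed. Then, $\beta=x_d^6/x^5$ with $x_d=(3R)^{1/6}L$.

\subsection{Scaling solution for the temperature}

We introduce the parameter-free equation,
\be
\frac{d\zeta}{d\xi}=\frac1{\xi^5}\Big(\frac1\zeta-\frac1\xi\Big),\qquad \frac\zeta\xi\rightarrow1\quad{\rm as}\quad\xi\rightarrow0. \label{zeta}
\ee
This is again eq.~(\ref{Abel}), with $w=\zeta$, $\lambda=\xi^{-5}$, $E=1/\xi$ and $\rho=\xi^6$. The distance between two solutions cannot grow, so $\zeta$ is obtained uniquely by starting from $\zeta=\xi$ at a point that tends to zero. It increases to a finite limit $\zeta_\infty$. By eq.~(\ref{track}), $\chi=\xi/\zeta$ is non-decreasing and at most $1+\xi^6$. For small $\xi$, the function $1+\xi^6-8\xi^{12}$ is a lower barrier for eq.~(\ref{chi}), so $\chi=1+\xi^6+\Or(\xi^{12})$.

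For $\tilde z=x_d\zeta(x/x_d)$, eq.~(\ref{z}) gives
\be
\Big|(z-\tilde z)'+\frac{\beta}{z\tilde z}(z-\tilde z)\Big|\leq\frac5x+\frac{4z'}z.
\ee
The term with $\beta$ is a damping. Therefore, uniformly in $x_d$, we have
\be
z=\tilde z+\Or(\ln x),\qquad \ln Y_c=-\tilde z+\Or(\ln x). \label{scal}
\ee

\subsection{Critical scattering rate}

We bound $\zeta_\infty$ from both sides. First, we insert $1/\zeta\geq2y-y^2\zeta$ in eq.~(\ref{zeta}), with $y^2=5/(q^5\xi)$ and $q$ a positive constant. The resulting linear inequality has the integrating factor $\exp[-(q\xi)^{-5}]$, and gives
\be
\zeta_\infty\geq\max_{q>0}\bigg[\frac{2\,\Gamma(9/10)}{\sqrt5}\,q^2-\frac{q^5}5\bigg]=\frac3{10}\bigg(\frac{4\,\Gamma(9/10)}{\sqrt5}\bigg)^{5/3}>0.883.
\ee

Second, we use $\tau=\frac14\xi^{-4}$, $G=\frac15(4\tau)^{5/4}$ and $u=\zeta_\infty-\zeta+G$. Then, $u$ runs over $(0,\infty)$, and $d\tau/du=\zeta_\infty-u+G$ with $\tau=0$ at $u=0$. We average this equation with the weight $P=\exp[-(u/l)^{5/4}]$ and integrate by parts. For $p=-d\ln P/du$, Young's inequality gives $p\tau-G\leq p^5/20$, so
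\be
\zeta_\infty=\langle u+p\tau-G\rangle\leq\frac{\Gamma(8/5)}{\Gamma(4/5)}\,l+\frac{(5/4)^4}{20\,l^5}<0.887,
\ee
where we took $l=0.96$. These bounds provide another check of eq.~(\ref{xf}), which gives $0.891$ here even though $\varepsilon=\frac45$.

Elastic scattering can reduce the abundance by $\zeta_\infty x_d$ e-folds at leading order, while the SIMP abundance requires $L$ e-folds. The two are equal at
\be
R_c=\frac1{3\zeta_\infty^6},\qquad 0.68<R_c<0.71. \label{Rc}
\ee
For $R>R_c$, we define $\xi_R$ by $\zeta(\xi_R)=(3R)^{-1/6}$, and set $x_R=x_d\xi_R$.

\subsection{Bounds for velocity-dependent cross sections}

For $n>0$, we must also control the actual temperature, which obeys
\be
\frac32\Theta'=-\Big(1+\frac32\Theta\Big)\frac{Y'}Y-\frac{3\Theta}x-\beta\Big(\Theta-\frac1x\Big). \label{Theta}
\ee
We fix a large number $M$, and set $X=Mx_d$ and $\Theta_-=(1-2M^4/x_d^2)/x$. At a point $x\leq X$ with $\Theta=\Theta_-$, we have $Y_{\rm eq}<Y_c\leq Y$, so $Y'<0$. We also have $\beta(1/x-\Theta_-)\geq2/x^2$, so eq.~(\ref{Theta}) gives $\Theta'>\Theta_-'$. Thus, $\Theta\geq\Theta_-$ up to $X$.

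Let $\bar Y$ solve eq.~(\ref{Abel}) with $E=Y_c$ and the smaller rate $\lambda_-=\kappa x^{-5}\Theta_-^n$ up to $X$, and be constant afterwards. The corresponding $\rho_-=rW_c/\lambda_-$ is increasing, by eq.~(\ref{rho}). Then, eqs.~(\ref{c1}) and (\ref{c2}) hold with $h=0$, and we get
\be
Y_c\leq Y\leq\bar Y,\qquad U\leq\Big(1+\frac32\theta\Big)\bar Y,\qquad \bar Y\leq(1+\rho_-)Y_c\quad(x\leq X). \label{sand}
\ee

\subsubsection{Above the critical rate}

For $R>R_c$, we take $M>\xi_R$ and $x_\pm=x_R\pm\sqrt L$. From eq.~(\ref{scal}),
\be
W_c(x_\pm)=\kappa\,e^{\pm k\sqrt L+\Or(\ln L)},\qquad k=2\,\frac{d\zeta}{d\xi}(\xi_R)>0.
\ee
Since $\bar W\leq W_c(x_-)+2\int_{x_-}^X\lambda_-dx\leq\kappa$, the ratio $Y_c/\bar Y$ tends to zero uniformly on $[x_+,X]$. Therefore,
\be
W_\infty\geq\bar W(X)\geq(1-o(1))\,2\kappa\int_{x_R}^Xx^{-n-5}dx. \label{low}
\ee

For the opposite bound, we note that $\rho_-(x_-)$ is smaller than any power of $1/L$, and $z(x_-)=L-\Or(\sqrt L)$. So, eq.~(\ref{sand}) gives $\Theta(x_-)<2/L$. If $\Theta$ reached $2/L$ later, we would have $Y_{\rm eq}\geq e^{-L/2-\Or(\ln L)}>\bar Y(x_-)\geq Y$ and $\Theta>1/x$, making every term in eq.~(\ref{Theta}) negative. Hence, $\Theta\leq2/L$ for all $x\geq x_-$.

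Next, eq.~(\ref{BU}) implies
\be
\int_{x_-}^X\frac{\beta(\Theta-\Theta_-)}{1+\frac32\Theta}\,dx\leq\ln\frac{U(x_-)}{U(X)}+\int_{x_-}^X\beta\Big(\frac1x-\Theta_-\Big)dx=\Or(\sqrt L).
\ee
Here, we used $U(x_-)\leq\kappa^{-1/2}e^{\Or(\sqrt L)}$ from eq.~(\ref{sand}), and $U(X)\geq Y(X)\geq\kappa^{-1/2}$ from eq.~(\ref{BW}). As $\beta\geq x_d/M^5$, we get $\int_{x_-}^X(\Theta-\Theta_-)dx=\Or(L^{-1/2})$.

On this interval, $\Theta^n-\Theta_-^n=\Or(L^{1-n})(\Theta-\Theta_-)$, so replacing $\lambda$ by $\lambda_-$ changes $\int\lambda\,dx$ by a fraction $\Or(L^{-1/2})$. Then, eq.~(\ref{floor}) at $x_-$ gives
\be
W_\infty\leq(1+o(1))\,2\kappa\int_{x_R}^Xx^{-n-5}dx+\frac\kappa{2X^4}\Big(\frac2L\Big)^n. \label{up}
\ee
Taking $L\rightarrow\infty$ and then $M\rightarrow\infty$ in eqs.~(\ref{low}) and (\ref{up}), we find $W_\infty=(1+o(1))\,2\kappa\,x_R^{-n-4}/(n+4)$.

\subsubsection{Below the critical rate}

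For $R<R_c$, we have $\rho_-(X)\rightarrow0$, so eqs.~(\ref{scal}) and (\ref{sand}) give $\ln Y_\infty\leq-x_d\zeta(M)+\Or(\ln L)$.

Conversely, $Y\leq Y(x_i)$, so eq.~(\ref{Theta}) gives $\Theta'<0$ whenever $\Theta=1/x_i$. Thus, $\lambda\leq\kappa x^{-5}$, and eq.~(\ref{floor}) yields $W_\infty\leq W_c(\kappa^{1/4})+\frac12$. From eq.~(\ref{z}), we have $r\leq\beta+2z'/z$, and $z(\kappa^{1/4})=\Or(L)$ by eq.~(\ref{scal}). So, the integral of $r$ from $L^2$ to $\kappa^{1/4}$ is $\Or(\ln L)$. Applying eq.~(\ref{scal}) at $x=L^2$, we obtain $\ln Y_\infty\geq-x_d\zeta_\infty-\Or(\ln L)$. The two bounds agree at leading order as $M\rightarrow\infty$.

\subsection{From SIMP to ELDER}

As a result, the limit $L\rightarrow\infty$ at fixed $R$ is
\be
\frac{Y_\infty}{Y_\infty^{\rm kin}}\rightarrow\bigg(\frac{\xi_R}{\zeta(\xi_R)}\bigg)^{(n+4)/2}\quad(R>R_c),\qquad
\frac{\ln Y_\infty}{\ln Y_\infty^{\rm kin}}\rightarrow\Big(\frac R{R_c}\Big)^{1/6}\quad(R<R_c). \label{res3}
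\ee
The second relation is the known exponential sensitivity of ELDERs \cite{elder}, with its coefficient now bounded to within $0.5\%$. The first describes the whole crossover. The enhancement is monotonic in $R$, diverges at $R_c$, and for large $R$ becomes
\be
\bigg(\frac{\xi_R}{\zeta(\xi_R)}\bigg)^{(n+4)/2}=1+\frac{n+4}{6R}+\Or(R^{-2}).
\ee
So, in this limit, a $1\%$ accuracy of the kinetic equilibrium result needs $R\gtrsim70$ for $n=0$ and $R\gtrsim100$ for $n=2$.

We finally consider $R=1$, for which $\zeta^2(\xi_R)=3^{-1/3}>0.693$. Integrating $d\zeta^2/d\xi\geq2\xi^{-5}-2\zeta_\infty\xi^{-6}$, we get
\be
\zeta^2(\xi)\leq\zeta_\infty^2-\frac1{2\xi^4}+\frac{2\zeta_\infty}{5\xi^5},
\ee
which is below $0.689$ at $\xi=1.2$. Thus, $\xi_R>1.2$, and the enhancement exceeds $1.44\times3^{1/3}>2$. The condition $\gamma=(m/T)^2H$ therefore lies close to the ELDER boundary, where the abundance is already more than twice its value in kinetic equilibrium.

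\section{Conclusions}

We have replaced the sudden freeze-out approximation for SIMP dark matter by a parameter-free condition with a proven order of error. For s-wave annihilation, we have reduced the coupled Boltzmann equations to a minimization along one curve that is independent of the $3\rightarrow2$ cross section, with an error that is uniform from the SIMP to the cannibal regime. We have also determined the critical scattering rate and the crossover above it, including velocity-dependent cross sections.

The lower bound $Y_\infty\geq Y_{\rm min}$ is exact within the assumptions of Section 2. The error estimates are asymptotic, and the corrections to eq.~(\ref{res3}) need not be small at $x_f\simeq15$--$20$. A uniform formula for $n>0$, and the effects of a varying $g_*$ and of annihilation into SM particles, are left open.

\end{document}
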